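\documentclass[twocolumn,fleqn,nobibnotes]{revtex4}

\usepackage{amsmath}
\usepackage{bm}
\usepackage{slashed}

\newcommand{\vv}{\langle v^2\rangle}
\newcommand{\nl}{n\!\cdot\! l}
\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Infrared finite amplitude at order $\alpha_s v^2$ for exclusive $J/\psi$ and $\psi(2S)$ photoproduction in proton-proton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exclusive $J/\psi$ and $\psi(2S)$ photoproduction with both radiative corrections and the relative velocity $v$ of the charm quarks taken into account. A recent one-loop calculation found that the factorized amplitude is infrared divergent at relative order $\alpha_s v^2$, and left open how to repair it. We show that the missing term is a Compton-type form factor of the proton multiplied by one nonlocal color-octet matrix element of the meson. Its renormalization removes the residual one-loop poles in the quark and gluon channels, at every order in $v$. The matrix element is evaluated for bound states in a smooth potential and is found to be linearly sensitive to the infrared scale. We derive the resulting correction to the rapidity distributions and to the $\psi(2S)/J/\psi$ ratio at the LHC.
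\end{abstract}

\maketitle

\section{Introduction}

The reaction $\gamma p\to Vp$, with $V=J/\psi$ or $\psi(2S)$, probes the gluon field of the proton at very small $x$. Much of the dependence on that field cancels in the ratio of the two cross sections, which is sensitive instead to the motion of the quarks inside the meson. Gay Ducati, Griep and Machado \cite{GGM} computed both rates for proton-proton collisions at 7 TeV in the leading-order dipole model. They obtained a ratio of 0.18 at forward rapidity, and estimated that the choice of wave function affects their predictions by 12--13\%. The measured ratio was then $0.19\pm0.04$. At 13 TeV the LHCb Collaboration now finds $0.1763\pm0.0029\pm0.0008\pm0.0039$ \cite{LHCb}, a total error of 2.8\%.

Such precision calls for a systematic expansion in the coupling $\alpha_s$ and the velocity $v$. The standard one combines generalized parton distributions (GPDs) with nonrelativistic QCD (NRQCD) \cite{BBL}. The corrections of order $\alpha_s$ \cite{ISSK} and $v^2$ \cite{Hoodbhoy,Blask} are known, as are their counterparts in the dipole picture \cite{LMP,MP}. High-energy logarithms have been resummed through order $v^2$ \cite{Flett,Nefedov}. At the mixed order $\alpha_s v^2$, however, the expansion fails. Chen and Chen \cite{CC} have shown that infrared poles survive the renormalization of QCD, of the GPDs and of the NRQCD operators. They traced these poles to a soft gluon exchanged between the heavy pair and the target, and found no local operator able to absorb them. They proposed to look for nonlocal operators containing both target and heavy-quark fields, and left the problem open. An additional soft contribution had also been anticipated in Ref.~\cite{Blask}.

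Here we solve this problem at one loop and work out the consequences for the two charmonium states. The target and the meson turn out to separate again, so that each meson requires only one new constant and the proton requires no new distribution. In Section \ref{formalism} we state the completed factorization formula and derive its new term from tree graphs. In Section \ref{results} we show that it cancels the poles, evaluate it for bound states, and obtain its effect at the LHC. Section \ref{summary} collects the conclusions.

\section{Factorization of charmonium photoproduction in proton-proton collisions}
\label{formalism}

With equivalent photons, the rapidity distribution is \cite{GGM}
\begin{equation}
\frac{d\sigma}{dy}=S^2_{\rm gap}\,\omega\frac{dN_\gamma}{d\omega}\,
\sigma_{\gamma p\to Vp}(W)+(y\to-y),
\label{rap}
\end{equation}
where $\omega=M_Ve^y/2$ and $W^2=2\omega\sqrt s$. Our subject is the forward amplitude ${\cal M}$, whose square enters $\sigma_{\gamma p\to Vp}$. The flux, the survival factor and the $t$ slope are left unchanged. As in Ref.~\cite{CC}, we consider the unpolarized GPDs $F^q$ and $F^g$, at skewness $\xi=M_V^2/(2W^2-M_V^2)$.

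We use the rest frame of the pair, with $n,\bar n=(1,\bm 0_\perp,\pm1)$. The heavy quarks have momenta $p_{1,2}=(E,\pm\bm q)$, where $E^2=m^2+\bm q^2$. The photon has momentum $E\bar n$ and shares a real transverse polarization $\bm\eta$ with the meson. The incoming and outgoing partons carry
\begin{equation}
k_1=zEn,\quad k_2=(z-1)En,\quad z=\frac{x+\xi}{2\xi}.
\end{equation}
There are $d=2-2\epsilon$ transverse dimensions. We set $d_A=N_c^2-1$ and $D_\mu=\partial_\mu+ig_sA_\mu$, and $\xi\to\xi-i0$ is understood in denominators. The partonic amplitudes $T_j$, to be integrated with $F^j$ over $-1<x<1$, are color averages. For quarks the spin projector is $E\slashed n/4\xi$. For gluons one averages over polarizations and divides by $2(x^2-\xi^2)$.

Two results are taken from Ref.~\cite{CC}. The first is the Born amplitude for a spin-triplet, color-singlet pair, Eq.~(10) there:
\begin{equation}
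T_g^{\rm Born}=\frac{{\cal N}}{x^2-\xi^2}
\left[b_0(\bm q)+\frac{4\xi^2\,b(\bm q)}{d\,(x^2-\xi^2)}\right].
\label{born}
\end{equation}
Here ${\cal N}=-(2/3)^{3/2}eg_s^2/E$, the function $b_0$ is independent of $x$ with $b_0(0)=1$, and
\begin{align}
b(\bm q)={}&\frac{E}{(E^2-q_z^2)^2}\bigg[E\bm q_\perp^2\nonumber\\
&+(\bm q\cdot\bm\eta)^2\,\frac{m(E+m)-\bm q_\perp^2}{E+m}\bigg].
\end{align}
The angular average of $b$ is $\bm q^2/m^2+O(v^4)$ for any $d$. The second result is that the only one-loop poles not absorbed in the standard way are, by Eqs.~(30) and (40) there,
\begin{align}
T_q^{\rm res}&=-{\cal N}\,\frac{\alpha_s}{\pi\epsilon}\,b(\bm q)\,
\frac{C_F\,x}{x^2-\xi^2},\nonumber\\
T_g^{\rm res}&=-{\cal N}\,\frac{\alpha_s}{\pi\epsilon}\,b(\bm q)\,
\frac{C_A\,(x^2+\xi^2)}{2(x^2-\xi^2)^2},
\label{res}
\end{align}
with $C_F=4/3$ and $C_A=3$. We do not use Eq.~(\ref{res}) to construct the new term, so it will serve as a test.

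Our main result is that, through relative order $\alpha_sv^2$,
\begin{align}
{\cal M}={\cal N}_V\Big\{&{\cal H}_0+\vv{\cal H}_2
+\frac{\alpha_s}{\pi}\big[{\cal C}_0+\vv\,{\cal C}_2(\mu)\big]\nonumber\\
&+\delta_V(\mu)\,{\cal K}\Big\},
\label{main}
\end{align}
where every term is free of poles. The factor ${\cal N}_V$ is proportional to ${\cal N}\langle V|O_0|0\rangle$, with $O_0=\psi^\dagger\bm\sigma\!\cdot\!\bm\eta\,\chi$ and $2E=M_V$. As usual, $\vv$ is the matrix element of $O_2=\psi^\dagger\bm\sigma\!\cdot\!\bm\eta\,(\bm q^2/m^2)\chi$ divided by that of $O_0$. In operators, $\bm q$ stands for $-\frac i2\overleftrightarrow{\bm D}$. The known Born convolutions \cite{Blask,Nefedov} can be written as
\begin{align}
{\cal H}_0&=\int_{-1}^1\! dx\,\frac{F^g}{x^2-\xi^2},\nonumber\\
{\cal H}_2&=-\frac56{\cal H}_0+\int_{-1}^1\! dx\,\frac{\partial_xF^g}{x-\xi+i0},
\end{align}
and ${\cal C}_0$, ${\cal C}_2$ are the one-loop convolutions.

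The last term of Eq.~(\ref{main}) is new. Its proton factor is
\begin{equation}
{\cal K}=\frac12\int_{-1}^1\! dx\,
\frac{C_FF^S+C_A\,\partial_xF^g}{x-\xi+i0},
\label{K}
\end{equation}
with $F^S(x)=\sum_q[F^q(x)-F^q(-x)]$. We assume that $F^S$ and $\partial_xF^g$ are H\"older continuous at $x=\xi$, as one does for deeply virtual Compton scattering and for ${\cal H}_2$. The meson factor is $\delta_V=\langle V|O_8|0\rangle/\langle V|O_0|0\rangle$, renormalized at the scale $\mu$, where
\begin{align}
O_8&=\frac{i}{C_F}\,\psi^\dagger T^a\Gamma^i\chi\;{\cal G}^{ia},
\label{O8}\\
{\cal G}^{ia}&=\int_0^\infty\! ds\,s\,Y^{ab}(0,-sn)\,g_sn_\mu F^{\mu i,b}(-sn),
\label{G}\\
\Gamma^i&=\frac{q^i\,\bm\sigma\!\cdot\!\bm\eta+\sigma^i\,\bm q\!\cdot\!\bm\eta
+\eta^iq_z\sigma_z}{m}\nonumber\\
&\quad+i(\bm\eta\times\hat{\bm z})^i+O(\bm q^2).
\label{Gamma}
\end{align}
The index $i$ is transverse and $Y$ is a straight adjoint Wilson line. The operator $O_8$ is gauge invariant, and $\delta_V$ depends neither on the target nor on the energy.

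To derive this term, let a soft gluon of momentum $l$ leave the target parton and be absorbed by the pair. A second gluon, of momentum $Q=En-l$ and virtuality $Q^2\simeq-2E\,\nl$, fuses with the photon. We work at $0<z<1$ and continue the resulting rational functions with $\xi\to\xi-i0$. In this range the denominators $Q^2$, $(k_1-l)^2$ and $(k_2+l)^2$ all become positive multiples of $-\nl+i0$. The heavy-quark denominators become $-2p_{1,2}\cdot l+i0$. All these poles lie in the upper half of the $l^0$ plane, so there is no Glauber pinch \cite{CC}. Closing the contour below picks up only the pole of the soft gluon. The loop is therefore an emission amplitude times an absorption amplitude, integrated with
\begin{equation}
d\tilde l=\Big(\frac{\mu^2e^{\gamma_E}}{4\pi}\Big)^{\epsilon}
\frac{d^{d+1}l}{(2\pi)^{d+1}\,2l^0}.
\end{equation}

The emission amplitude is simplest with the polarizations
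\begin{equation}
e_i^\mu=e_{\perp i}^\mu+\frac{l^i}{\nl}\,n^\mu ,
\label{pol}
\end{equation}
where the $e_{\perp i}$ are transverse unit vectors. They are orthogonal to both $n$ and $l$, so they can be used for the soft gluon and for the target gluons. All momenta in the emission subgraph lie in the plane spanned by $n$ and $l$. The field components $\phi^i$ along $e_i$ then behave as adjoint scalars of a two-dimensional gauge theory. The tree graphs are generated by the Dirac equation for the light quark $\Psi$ and by
\begin{align}
&D^2\phi^i+g_s^2[\phi^j,[\phi^j,\phi^i]]=g_sT^a\,\bar\Psi\gamma^iT^a\Psi,
\label{eom1}\\
&D_\mu F^{\mu\nu}=-ig_s[\phi^j,D^\nu\phi^j].
\label{eom2}
\end{align}
The color current formed by the two target partons alone vanishes on averaging over color, and is omitted. We need the field $\phi_Q$ induced by the two partons together with the emitted wave $\phi_l\propto e^{il\cdot x}$. After projection it has the form
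\begin{equation}
Q^2\phi^i_Q=\frac{2g_s^2}{d_A}\,\kappa_j(x)\,\phi_l^i .
\label{kappadef}
\end{equation}

For a quark, the color factor is $C_F/d_A$. The graph in which the soft gluon is emitted first contains
\begin{equation}
\frac{E}{4\xi}\,
\frac{{\rm tr}[\slashed n\gamma^i(\slashed k_1-\slashed l)\gamma^j]}{(k_1-l)^2}
=\frac{\delta^{ij}}{x+\xi}.
\end{equation}
The crossed graph, with $k_2+l$ in the propagator, gives $\delta^{ij}/(x-\xi)$. Hence
\begin{equation}
\kappa_q=\frac{C_F\,x}{x^2-\xi^2}.
\label{kq}
\end{equation}

For gluons, let $\phi_1$ and $\phi_2$ be the waves with incoming momenta $k_1$ and $-k_2$. After averaging, the double commutator in Eq.~(\ref{eom1}) contributes $2-2/d$ to $Q^2\phi_Q$, in units of $g_s^2C_A\phi_l/d_A$. The pair $\phi_1,\phi_l$ also produces a gauge field, and substitution shows that Eq.~(\ref{eom2}) is solved by
\begin{equation}
A^\nu=\frac{g_s\,l^\nu}{k_1\cdot l}\,[\phi_1^j,\phi_l^j].
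\label{A}
\end{equation}
Acting on $\phi_2$ through $D^2$, this field adds
\begin{equation}
g_s(Q-k_2)_\nu[A^\nu,\phi_2^i]
=g_s^2\,\frac{2-z}{z}\,[[\phi_1^j,\phi_l^j],\phi_2^i].
\end{equation}
Its average is $-(2-z)/(zd)$ in the same units. Exchanging $\phi_1$ and $\phi_2$ replaces $z$ by $1-z$. The three contributions add up to $2-2/[z(1-z)d]$. Including the projector, we find
\begin{equation}
\kappa_g=\frac{C_A}{2(x^2-\xi^2)}\left[1+\frac{4\xi^2}{d\,(x^2-\xi^2)}\right].
\label{kg}
\end{equation}
The field (\ref{A}) stays finite when $l$ is scaled to zero. Graphs in which it enters the heavy-quark line directly lack the factor $1/Q^2$, and are suppressed by $l/E$. At $d=2$, partial fractions and an integration by parts show that $\sum_j\int dx\,\kappa_jF^j$ is the form factor ${\cal K}$ of Eq.~(\ref{K}).

On the emitted wave, Eq.~(\ref{G}) reduces to ${\cal G}^i=-ig_s\phi_l^i/\nl$. Equation (\ref{kappadef}) can thus be written as
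\begin{equation}
g_s\phi_Q^i=-\frac{ig_s^2}{d_AE}\,\kappa_j(x)\,{\cal G}^i .
\label{sep}
\end{equation}
This is the step that separates the target from the meson: the dependence on $x$ and on the parton species factors from the dependence on $l$. The Wilson line in ${\cal G}$ is supplied by gauge invariance.

It remains to attach $\phi_Q$ to the heavy quarks. The two graphs for $\gamma g\to c\bar c$, with gluon polarization $e$, are proportional to
\begin{align}
\bar u(p_1)\bigg[&\frac{2p_1\!\cdot\! e\,\slashed\eta
+E\,\slashed n\slashed e\slashed\eta}{E-q_z}\nonumber\\
&+\frac{2p_1\!\cdot\!\eta\,\slashed e
+E\,\slashed{\bar n}\slashed\eta\slashed e}{E+q_z}\bigg]T^av(p_2).
\label{vertex}
\end{align}
By current conservation, the term proportional to $n^\mu$ in Eq.~(\ref{pol}) drops out. We write the vertex, for arbitrary $\bm q$, as
\begin{equation}
h\,\psi^\dagger T^a\Gamma^i\chi\;g_s\phi_Q^{ia},\qquad
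h\equiv-2N_cE{\cal N}/g_s^2 .
\label{h}
\end{equation}
This defines $\Gamma^i$ to all orders in $v$. To expand it we use $\bar u\gamma^0v=0$ and $\slashed e\slashed\eta=-\bm e\cdot\bm\eta-i\bm\Sigma\cdot(\bm e\times\bm\eta)$. At threshold, $\bar u\bm\gamma v$ and $\bar u\gamma^0\gamma_5v$ reduce to $\bm\sigma$ and $1$ with a common factor. The result is Eq.~(\ref{Gamma}) up to an overall constant. The same vertex appears in the soft-photon spectrum of orthopositronium \cite{MR}.

The constant is fixed by the Born amplitude at $\bm q=0$. Let the octet pair absorb a soft gluon that moves along $n$ with polarization index $j$. The interaction is \cite{BPSV}
\begin{equation}
H_{\rm int}=-g_s\,\bm r\cdot\bm E-\frac{g_s}{2m}(\bm\sigma_1-\bm\sigma_2)\cdot\bm B,
\label{Hint}
\end{equation}
with color factor $\delta^{ab}/2N_c$ and energy denominator $-l^0$. The electric term turns the first line of Eq.~(\ref{Gamma}) into $-g_s(\delta^{ij}+\eta^i\eta^j)/m$. The magnetic term turns the second line into $-g_s(\delta^{ij}-\eta^i\eta^j)/m$. The averaged two-gluon amplitude is then $-hg_s^2/(N_cm)=2{\cal N}$, as Eq.~(\ref{born}) requires, so the constant equals one.

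Inserting Eq.~(\ref{sep}) into Eq.~(\ref{h}) and using $d_A=2N_cC_F$ gives ${\cal N}\kappa_jO_8$. After integration with the GPDs, this is the last term of Eq.~(\ref{main}).

\section{Results and discussions}
\label{results}

We begin with the cancellation of the poles. Take a free color-singlet pair with arbitrary $\bm q$, and let $\Gamma^i(\bm q)$ denote the vertex with $\bm\sigma\to\bm\eta$. The amplitude to absorb a soft gluon is $-g_sJ\cdot e_i$, where
\begin{equation}
J^\mu=\frac{p_1^\mu}{p_1\cdot l}-\frac{p_2^\mu}{p_2\cdot l}.
\end{equation}
The color sum $\delta^{aa}/2N_c$ cancels the factor $1/C_F$ in Eq.~(\ref{O8}), and
\begin{equation}
\langle O_8\rangle=-g_s^2\,\Gamma^i(\bm q)\int d\tilde l\;\frac{J\cdot e_i}{\nl}.
\label{O8free}
\end{equation}
Spin terms, recoil terms and gluons ending on a covariant derivative carry extra powers of $l$. They give pure power divergences, which vanish in dimensional regularization.

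For the angular integral we introduce $\bm\beta=\bm l_\perp/\nl$ and $\tau=\nl/l^0=2/(1+\beta^2)$. The element of solid angle is $\tau^d\,d^d\beta$. For a quark of momentum $p$, put $\bm w=\bm p_\perp/(n\cdot p)$ and $U=(\bm\beta-\bm w)^2+m^2/(n\cdot p)^2$. Then
\begin{equation}
p\cdot e_i=(n\!\cdot\! p)(\beta-w)^i,\quad
p\cdot l=\tfrac12(\nl)(n\!\cdot\! p)\,U .
\end{equation}
If $\Omega_d$ is the total solid angle, the average over directions is
\begin{align}
\Big\langle\frac{(l^0)^2\,p\cdot e_i}{(\nl)(p\cdot l)}\Big\rangle
&=\frac1{\Omega_d}\int\! d^d\beta\;\tau^{-2\epsilon}\,\partial_i\ln U\nonumber\\
&=-\frac{4\epsilon}{\Omega_d}\int\! d^d\beta\;
\frac{\tau^{-2\epsilon}\beta^i\ln U}{1+\beta^2}.
\end{align}
The azimuthal integral is done first, and the surface term then vanishes for $\epsilon<0$. Because of the prefactor $\epsilon$, only large $\beta$ contributes as $\epsilon\to0$. There the azimuthal average of $\beta^i\ln U$ tends to $-2w^i/d$, and the expression becomes
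\begin{equation}
2\epsilon\,w^i\int_1^\infty d\beta\,\beta^{-1+2\epsilon}+O(\epsilon)=-w^i+O(\epsilon).
\label{ang}
\end{equation}
This agrees with the structure found in Eq.~(26) of Ref.~\cite{CC}.

The contraction $\bm\Gamma\cdot(\bm w_1-\bm w_2)$ follows from the Born amplitude. For $z\to0$ one target gluon is soft, with $l=zEn$ and $J\cdot e_i=-(w_1-w_2)^i/(zE)$. By Eq.~(\ref{h}), the averaged two-gluon amplitude tends to $-{\cal N}\,\bm\Gamma\cdot(\bm w_1-\bm w_2)/(zd)$. By Eq.~(\ref{born}), it tends to $-2{\cal N}b/(zd)$. Thus $\bm\Gamma\cdot(\bm w_1-\bm w_2)=2b$ for all $\bm q$, and the poles of Eq.~(\ref{O8free}) are
\begin{align}
\langle O_8\rangle&=\frac{2\alpha_s}{\pi}\,b(\bm q)\,
\mu^{2\epsilon}\!\int_0^\infty\!\frac{dl^0}{(l^0)^{1+2\epsilon}}\nonumber\\
&=\frac{\alpha_s}{\pi}\,b(\bm q)
\Big(\frac1{\epsilon_{\rm UV}}-\frac1{\epsilon_{\rm IR}}\Big).
\label{poles}
\end{align}
The ultraviolet pole is a power series in $\bm q$, so it is removed by mixing with local color-singlet operators. The renormalized operator then contributes
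\begin{equation}
{\cal N}\kappa_j\langle O_8\rangle_{\rm ren}
=-{\cal N}\,\frac{\alpha_s}{\pi\epsilon_{\rm IR}}\,b(\bm q)\,\kappa_j(x)
\label{match}
\end{equation}
to the effective-theory side of the matching.

With the kernels (\ref{kq}) and (\ref{kg}), the pole in Eq.~(\ref{match}) is identical to Eq.~(\ref{res}). The agreement holds in sign and normalization, in both channels, and for all $x$ and $\bm q$. The $d$ dependence of $\kappa_g$ also reproduces that of the coefficient of the soft integral in Eq.~(39) of Ref.~\cite{CC}. Subtracting Eq.~(\ref{match}), with the $d$-dimensional kernels, therefore removes the residual poles at every order in $v$. At order $v^2$ this subtraction defines the finite quantity ${\cal C}_2(\mu)$ and establishes Eq.~(\ref{main}). The $S$-wave counterterm is $-\alpha_sO_2/(\pi\epsilon)$, so
\begin{equation}
\frac{d\delta_V}{d\ln\mu}=\frac{2\alpha_s}{\pi}\vv,\qquad
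\frac{d{\cal C}_2}{d\ln\mu}=-2{\cal K},
\label{rg}
\end{equation}
and the amplitude is independent of the new scale to this order.

We turn to bound states. Let the singlet and octet Hamiltonians be $H_{s,o}=-\nabla^2/m+V_{s,o}(r)$, with smooth potentials that coincide at the origin. We count $\alpha_s$ and $v$ independently, so the Coulomb singularity of the potentials is a higher-order effect. It brings further divergences, of the kind treated in Ref.~\cite{BKP}. Let $\Phi_V$ be an $S$-wave eigenfunction of $H_s$ with energy $E_V$, and put $\Delta=H_o-E_V$. To expose the infrared sensitivity, we allow the soft gluon a mass $m_g\ge0$.

Contracting ${\cal G}^i$ with a field strength $F^{\mu\nu}$ in Eq.~(\ref{Hint}) produces the tensor $(l^\mu e_i^\nu-l^\nu e_i^\mu)/\nl$. Only its $0k$ and $zk$ components, with $k$ transverse, survive the azimuthal average. They equal $\delta^{ik}$ times
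\begin{equation}
\frac{l^0}{\nl}-\frac{\bm l_\perp^2}{d\,(\nl)^2}
\quad\mbox{and}\quad
\frac{l_z}{\nl}-\frac{\bm l_\perp^2}{d\,(\nl)^2},
\label{EB}
\end{equation}
respectively. With $c=\cos\theta$, the polar measure is $(1-c^2)^{d/2-1}dc$ and $\nl=l^0-|\bm l|c$. One integration by parts gives
\begin{equation}
\Big\langle\frac{\bm l_\perp^2}{d\,(\nl)^2}\Big\rangle
=\Big\langle\frac{l_z}{\nl}\Big\rangle .
\end{equation}
The two expressions in Eq.~(\ref{EB}) therefore average to exactly $1$ and $0$, for any $d$ and $m_g$. The averaged field is purely electric, and the ${}^1S_0$ part of $O_8$ does not contribute at one loop.

First-order perturbation theory in the electric term now yields
\begin{equation}
\langle V|O_8|0\rangle=ig_s^2\int\! d\tilde l\;
\langle\Phi_V|\,r^i\frac{1}{l^0+\Delta}\,\Gamma^i|\bm r=0\rangle ,
\label{pt}
\end{equation}
in the normalization $\langle V|O_0|0\rangle=\Phi_V(0)$. For a function $f$ we define
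\begin{equation}
\avg{f}=\frac{\nabla\cdot[f(\Delta)\,\bm r\,\Phi_V](0)}{\Phi_V(0)}.
\end{equation}
Rotational invariance gives
\begin{equation}
\langle\Phi_V|r^if(\Delta)q^j|\bm r=0\rangle
=\frac{i\delta^{ij}}{d+1}\,\Phi_V(0)\avg{f}.
\end{equation}
The contraction with Eq.~(\ref{Gamma}) supplies a factor $(d+1)/m$, so that
\begin{equation}
\delta_V^{\rm bare}=-\frac{g_s^2}{m}\int d\tilde l\;\avg{(l^0+\Delta)^{-1}} .
\label{bare}
\end{equation}
Since $\Delta\,\bm r\Phi_V=-(2/m)\nabla\Phi_V+(V_o-V_s)\bm r\Phi_V$, we have the sum rules
\begin{equation}
\avg{1}=d+1,\quad
\avg{\Delta}=-\frac{2\nabla^2\Phi_V(0)}{m\Phi_V(0)}=2m\vv .
\label{sum}
\end{equation}

To integrate over $l$ we write
\begin{equation}
\frac1{l^0+\Delta}=\frac1{l^0}-\frac{\Delta}{(l^0)^2}
+\frac{\Delta^2}{(l^0)^2(l^0+\Delta)} .
\end{equation}
The first two terms give $-m_g/8\pi$ and $-\Delta[1/\epsilon+\ln(\mu^2/m_g^2)]/8\pi^2$. The third is convergent and elementary. The sum is $-[\Delta/2\epsilon+L(\Delta)]/4\pi^2$, with
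\begin{equation}
L(\Delta)=\Delta\Big(1+\ln\frac{\mu}{m_g}\Big)
+\sqrt{m_g^2-\Delta^2}\,\arccos\frac{\Delta}{m_g},
\end{equation}
continued with $\Delta\to\Delta-i0$ for $|\Delta|>m_g$. By Eq.~(\ref{sum}), the pole of $\delta_V^{\rm bare}$ is $+\alpha_s\vv/(\pi\epsilon)$. It cancels Eq.~(\ref{res}) for every such potential, this time without recourse to a scaleless integral. What remains is
\begin{equation}
\delta_V(\mu)=\frac{\alpha_s}{\pi m}\,\avg{L(\Delta)} .
\label{delta}
\end{equation}

Two limits are instructive. For $m_g\to0$ one has $L=\Delta[1+\ln(\mu/2\Delta)]$. The result is finite, and the pole has been replaced by a Bethe logarithm of the excitation energies. For $m_g\gg|\Delta|$, the sum rules give
\begin{equation}
\delta_V=\frac{3\alpha_s}{2}\frac{m_g}{m}
+\frac{2\alpha_s}{\pi}\vv\ln\frac{\mu}{m_g}
+O\Big(\frac{\alpha_s\Delta^2}{m\,m_g}\Big).
\label{linear}
\end{equation}
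The first term survives at $v=0$. In the light-quark channel nothing in the standard formula can compensate it at this order. That channel has no Born term, and the one-loop GPD of a massless quark depends on $m_g$ only logarithmically. By the usual correspondence between nonanalytic terms in $m_g^2$ and power corrections \cite{BBZ}, it signals a correction of order $\Lambda_{\rm QCD}/m$, proportional to ${\cal K}$.

This linear term is the same for all $S$ states. With the relation $m\vv=M_V-2m$ \cite{GK}, Eq.~(\ref{linear}) leads to
\begin{equation}
\delta_{\psi(2S)}-\delta_{J/\psi}\simeq\frac{2\alpha_s}{\pi}\,
\frac{M_{\psi(2S)}-M_{J/\psi}}{m}\,\ln\frac{\mu}{m_g},
\end{equation}
in which no wave function appears.

Equation (\ref{delta}) can be evaluated exactly for oscillator states, which are the type of wave function boosted in Ref.~\cite{GGM}. Take $H_o=H_s$ with level spacing $\Omega$. For the state $NS$ one has $m\vv=(2N-\frac12)\Omega$, and $\bm r\Phi_V$ contains only $\Delta=\pm\Omega$. The two sum rules fix both weights:
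\begin{equation}
\delta_{NS}=\frac{\alpha_s}{\pi m}\big[(2N+1)L(\Omega)-2(N-1)L(-\Omega)\big].
\label{osc}
\end{equation}

Next we evaluate the proton factor at LHC energies, where $\xi\ll1$. Suppose that $xg(x)\propto x^{-\lambda}$, with $0<\lambda<1$, and that the quark singlet density is $f\,g(x)$. We use the standard small-$\xi$ model, which reproduces the skewness factors of Ref.~\cite{Shuvaev}:
\begin{align}
F^g&\propto\int_{-1}^1d\alpha\,(1-\alpha^2)^{1+\lambda}\,|x-\xi\alpha|^{-\lambda},\nonumber\\
F^S&=-\frac f\lambda\,\partial_xF^g .
\end{align}
At leading power in $\xi$, the $x$ integrals may be extended to the real line. By scaling, the integral of $|x-\xi\alpha|^{-\lambda}/(x-\xi+i0)$ is $C[\xi(1-\alpha)]^{-\lambda}$, with a complex constant $C$. With $\partial_x$ acting on the numerator it is $-\lambda C[\xi(1-\alpha)]^{-1-\lambda}$. The $\alpha$ integrals are Beta functions, and
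\begin{align}
\frac1{{\cal H}_0}\int\!\frac{dx\;\partial_xF^g}{x-\xi+i0}
&=-\frac\lambda2\,\frac{B(1,\lambda+2)}{B(2,\lambda+2)}\nonumber\\
&=-\frac{\lambda(\lambda+3)}2 .
\end{align}
It follows that
\begin{equation}
\rho\equiv\frac{{\cal K}}{{\cal H}_0}=\frac{\lambda+3}{4}\,(C_Ff-C_A\lambda).
\label{rho}
\end{equation}
The new term has the phase of the Born amplitude, up to a sign, and does not die out with energy. Quarks and gluons contribute to it with opposite signs.

Since $\rho$ does not depend on $W$, both terms of Eq.~(\ref{rap}) receive the same correction. To first order, the octet term changes the rapidity distribution and the ratio $R=\sigma_{\psi(2S)}/\sigma_{J/\psi}$ according to
\begin{align}
\frac{d\sigma_V}{dy}&\to\frac{d\sigma_V}{dy}\,\big[1+2\rho\,{\rm Re}\,\delta_V\big],\nonumber\\
R&\to R\,\big[1+2\rho\,{\rm Re}\,(\delta_{\psi(2S)}-\delta_{J/\psi})\big].
\label{pp}
\end{align}

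To illustrate the size of the effect we take $m=1.4$ GeV, $\mu=2m$, $\alpha_s=0.3$ and $m_g=0.7$ GeV. Half the $2S$--$1S$ splitting gives $\Omega=0.295$ GeV. Then $L(\Omega)=1.42$ GeV and $L(-\Omega)=0.57$ GeV, so Eq.~(\ref{osc}) gives $\delta_{J/\psi}=0.29$ and $\delta_{\psi(2S)}=0.41$. For $\lambda=0.2$, the factor $\rho$ rises from zero at $f=0.45$ to 0.59 at $f=1$. Over this range, the shift of the $J/\psi$ rate grows from zero to 34\%, and that of $R$ from zero to 14\%. The latter exceeds the LHCb error once $|\rho|>0.12$. These are model estimates of one term in Eq.~(\ref{main}), since neither the multipole expansion nor a one-gluon treatment of the soft scale is accurate for charm.

We finally place the result among related work. The idea that octet matrix elements cure infrared divergences in exclusive quarkonium processes was developed by Beneke and Vernazza for $B\to\chi_{cJ}K$ \cite{BV}, and applied by Kivel to $\chi_{cJ}$ decays \cite{Kivel}. The poles treated here, and their soft origin, are due to Ref.~\cite{CC}. What we add is the separation (\ref{sep}), the operator $O_8$, the cancellation and the finite remainder. A local operator basis misses $O_8$, because the two inverse derivatives in ${\cal G}$ make up for the velocity suppression of the field strength. Leading-logarithmic high-energy treatments \cite{GGM,Nefedov} also miss it, because ${\cal K}/{\cal H}_0$ contains no $\ln(1/\xi)$. The coupling in $\delta_V$ is that of the soft gluon. If it is of order one, power counting makes $\delta_V$ as important as the tree-level correction $\vv$.

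The limits of the derivation should be kept in mind. It is a one-loop result for the forward, unpolarized amplitude, and it relies on Ref.~\cite{CC} for the completeness of the list of residual poles. We have not proved factorization to all orders in $\alpha_s$, where we expect logarithms of $s$ to enter Eq.~(\ref{G}). We have shown that ${\cal C}_2$ is finite and determined its $\mu$ dependence, but we have not computed its constant part. A complete numerical prediction at order $\alpha_sv^2$ needs that constant too.

\section{Summary}
\label{summary}

We have obtained an infrared finite factorization formula for exclusive $J/\psi$ and $\psi(2S)$ photoproduction at relative order $\alpha_sv^2$. It adds to the standard expression the product $\delta_V{\cal K}$, where ${\cal K}$ is fixed by the ordinary GPDs and $\delta_V$ is one color-octet constant for each meson. The corresponding operator reproduces the residual one-loop poles of both partonic channels at every order in $v$. For bound states in a smooth potential, the poles turn into a Bethe logarithm. A gluon mass produces in addition a linear term, which is common to the two states and cancels to first order in their ratio. The effect on the proton-proton observables is given by Eqs.~(\ref{rho}) and (\ref{pp}). In an oscillator model it can exceed the present experimental error on the $\psi(2S)/J/\psi$ ratio.

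\end{document}
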